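# Ends are coordinates: a short proof of the equivalence between uniform semimodular lattices and valuated matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirai proved that uniform semimodular lattices are equivalent to complete integer-valued valuated matroids. We give a short proof of both directions. It covers infinite ground sets, the triangulation of the tropical linear space, and the identification with the Dress–Terhalle completion. The proof has four lemmas and rests on textbook facts about semimodular lattices and ordinary matroids.

## 1. Introduction

Birkhoff's theorem identifies simple matroids with geometric lattices. Hirai [H] extended it to the integer-valued case of the valuated matroids of Dress and Wenzel [DW1, DW2]. His result consists of Theorems A and B below.

**Previous work.** The only proof I know is Hirai's. Its main section contains 28 lemmas and propositions. They treat segments, sublattices generated by rays, transitivity of parallelism, and a matroid at infinity. The exchange axiom is then obtained from Murota's characterization of valuated matroids by their families of maximizers [M1]. The converse uses an extension to infinite ground sets of Speyer's equivalence between two definitions of a tropical linear space [S].

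Recently Jun and Tolliver [JT] gave another analogue of Birkhoff's theorem, using atomic, semimodular, strongly torsion-free modules over the tropical semifield. That is a different statement. Atomicity is an axiom there, whereas here the ground set must be constructed at infinity.

**What is new.** The theorems are Hirai's. The contribution is a simpler proof, based on three points.

1. Ends are characterized as certain min-plus linear functions on the lattice, modulo constants. Parallelism becomes equality up to a constant, and the embedding in $\mathbb Z^E$ is available from the start.
2. The exchange axiom is proved directly, by comparing two points of the lattice. This removes both Murota's theorem and the separate proof that the matroid at infinity is a matroid.
3. In the converse direction, one explicit retraction gives the meets, joins, covers and triangulation.

**Borrowed ideas.** The function attached to a ray in Lemma 3 is a Busemann function. Hirai uses the same formula after developing the theory of ends, and versions of (6) and (8) also occur in [H]. Identity (6) is a form of the conjugacy in discrete convex analysis [M2]. The retraction is Rincón's parametrization of a local tropical linear space [R]. Lemma 1(a) is the optimality criterion of [DW1], and Lemma 2 uses the rounding familiar from the Lovász extension. All of these are proved below in the form needed.

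## 2. Definitions and statements

### Valuated matroids

Let $E$ be a set, possibly infinite, and let $n\ge1$. We order $\mathbb R^E$ componentwise. Write $\mathbf 1$ for the all-one vector, $\mathbf 1_e$ for a unit vector, and $x(B)=\sum_{e\in B}x(e)$.

An integer-valued *valuated matroid* of rank $n$ is a function $\omega:\binom En\to\mathbb Z\cup\{-\infty\}$, not identically $-\infty$, that satisfies the following axiom. The sets of finite value are called *bases*.

> **(EXC)** For bases $B,B'$ and $e\in B\setminus B'$ there is $f\in B'\setminus B$ with
> $$\omega(B)+\omega(B')\le\omega(B-e+f)+\omega(B'-f+e).$$

Set $\omega=-\infty$ on sets of size other than $n$. We call $\omega$ *loopless* if every element lies in a base. Two distinct elements of a loopless $\omega$ are *parallel* if no base contains both, and $\omega$ is *simple* if there is no such pair. A *simplification* keeps one element from each parallel class.

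For $x\in\mathbb R^E$ put $(\omega+x)(B)=\omega(B)+x(B)$. This function also satisfies (EXC) and is called *projectively equivalent* to $\omega$. A base that maximizes it is *$x$-optimal*, and the maximum is denoted by $\rho(x)$. The *tropical linear space* and its set of integer points are
$$T(\omega)=\{x\in\mathbb R^E:\text{every }e\in E\text{ lies in an }x\text{-optimal base}\},\qquad L(\omega)=T(\omega)\cap\mathbb Z^E.$$

For simple $\omega$ and $x\in T(\omega)$, the Dress–Terhalle ultrametric on $E$ is
$$D_x(e,f)=\exp\Big(\sup_{B\ni e,f}(\omega+x)(B)-\rho(x)\Big)\qquad(e\ne f).$$
Any two of these metrics agree up to bounded factors [DT], so the next definitions do not depend on $x$. A simple $\omega$ is *complete* if $(E,D_x)$ is complete. A *completion* of a simple $(E,\omega)$ is a complete $(\bar E,\bar\omega)$ such that $E$ is dense in $\bar E$ and $\bar\omega$ restricts to $\omega$. A completion of a nonsimple $\omega$ means a completion of a simplification.

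### Lattices

All lattices are assumed to have no infinite chain in any interval. Write $x\lessdot y$ if $y$ covers $x$. A lattice $L$ is *semimodular* if $x\wedge a\lessdot a$ implies $x\lessdot x\vee a$. We use two textbook facts about such lattices [A, B].

* There is a *height function* $r:L\to\mathbb Z$, which increases by $1$ along each cover, and it satisfies $r(x)+r(y)\ge r(x\wedge y)+r(x\vee y)$. (Intervals are graded. Fix $o$, and let $r(x)$ be the length of $[u,x]$ minus that of $[u,o]$, for any $u\le x\wedge o$.)
* A family $(a_e)$ of atoms of an interval $[x,y]$ defines a loopless matroid with rank function $A\mapsto r(x\vee\bigvee_{e\in A}a_e)-r(x)$.

A semimodular lattice is *uniform* if the join $x^+$ of all covers of $x$ always exists and $x\mapsto x^+$ is a lattice automorphism. Write $x^{+k}$, $k\in\mathbb Z$, for the powers of this map. We exclude the one-point lattice, which is the trivial case of rank $0$. Then $x<x^+$ for all $x$.

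If $x\lessdot y$, then $y\le x^+\lessdot y^+$. Hence $n=r(x^+)-r(x)$ does not depend on $x$. It is called the *uniform rank*. Following a maximal chain from $x$ to $x\vee y$ also shows that
$$y\le x^{+k}\quad\text{for all large }k.\tag{1}$$

A chain $x^0<\dots<x^m$ is *short* if $x^m\le(x^0)^+$.

### Hirai's construction

A *ray* from $a_0$ is a sequence $a_0\lessdot a_1\lessdot\cdots$ with $a_{k+2}\not\le a_k^+$ for all $k$. Rays $(a_k)$ and $(b_k)$ are *parallel* if the sets $\{a_k\vee z\}_k$ and $\{b_k\vee z\}_k$ coincide for $z=a_0\vee b_0$. An *end* is a parallel class of rays. Each end $e$ contains exactly one ray from each $x$, and we write $s_e(x)$ for the term following $x$.

A set $B$ of $n$ ends is a *base at $x$* if $\bigvee_{e\in B}s_e(x)=x^+$. In that case, take the sublattice generated by the $n$ corresponding rays from $x$. The *skeleton* $S(B)$ is the union of its images under all the maps $y\mapsto y^{+k}$. For $z\in L$, let $z_B$ be the greatest element of $S(B)$ below $z$. Given $o\in L$, define
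$$\omega^{L,o}(B)=r(o_B)-r(o)$$
if $B$ is a base at some point, and $\omega^{L,o}(B)=-\infty$ otherwise.

We do not assume that these notions are well defined. This is proved in Sections 4 and 5.

**Theorem A.** *Let $L$ be a uniform semimodular lattice of uniform rank $n$, and let $o\in L$. Then $\omega=\omega^{L,o}$ is a simple, complete valuated matroid of rank $n$ on the set of ends. Moreover:*

1. *$L\cong L(\omega)$.*
2. *$T(\omega)$ is a geometric realization of the simplicial complex of short chains of $L$.*

**Theorem B.** *Let $(E,\omega)$ be a loopless integer-valued valuated matroid of rank $n$. Then $L(\omega)$ is a uniform semimodular lattice of uniform rank $n$. Moreover:*

1. *$x^+=x+\mathbf 1$.*
2. *$\rho$ is a height function.*
3. *$x\wedge y=\min(x,y)$, and $x\vee y$ is the meet of all common upper bounds.*
4. *For every $o\in L(\omega)$, the valuated matroid $\omega^{L(\omega),o}$ is a completion of a valuated matroid projectively equivalent to $\omega$.*

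Looplessness is implicit in [H], since a loop makes $T(\omega)$ empty.

## 3. From a valuated matroid to a lattice

Let $\omega$ be as in Theorem B. For a base $B$, define $\pi_B:\mathbb R^E\to\mathbb R^E$ by
$$\pi_B(x)(e)=\min_{b\in B}\{x(b)+\omega(B)-\omega(B-b+e)\}.$$
The minimum is finite by looplessness and (EXC). The vector $\pi_B(x)$ depends only on $x|_B$ and agrees with $x$ on $B$, so $\pi_B$ is idempotent. The map $\pi_B$ is monotone, and it commutes with adding multiples of $\mathbf 1$ and with rounding down. With $w=\omega+x$, the definition reads
$$\pi_B(x)(e)-x(e)=w(B)-\max_{b\in B}w(B-b+e).\tag{2}$$

**Lemma 1.** *Let $x\in\mathbb R^E$.*

* *(a) A base $B$ is $x$-optimal if and only if $\pi_B(x)\ge x$.*
* *(b) $x\in T(\omega)$ if and only if some base is $x$-optimal and $\pi_B(x)\le x$ for every base $B$.*
* *(c) $\pi_B(x)=x$ if and only if $x\in T(\omega)$ and $B$ is $x$-optimal.*

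*In particular, $\pi_B$ maps $\mathbb Z^E$ into $L(\omega)$.*

*Proof.* For bases $B,B'$ and $e\in B'\setminus B$, (EXC) gives $b\in B\setminus B'$ with
$$w(B')-w(B'-e+b)\le w(B-b+e)-w(B).\tag{3}$$

If $B$ is optimal, (2) gives $\pi_B(x)\ge x$. Conversely, if $\pi_B(x)\ge x$, the right side of (3) is at most $0$. So any base $B'\neq B$ can be moved one step closer to $B$ without decreasing $w$, and $B$ is optimal. This proves (a).

If $x\in T(\omega)$ and $e\notin B$, choose an optimal $B'\ni e$. The left side of (3) is then at least $0$, so $\pi_B(x)(e)\le x(e)$ by (2). Thus $\pi_B(x)\le x$.

If $\pi_B(x)=x$, then $B$ is optimal by (a), and by (2) every $e$ lies in an optimal base $B-b+e$. Thus $x\in T(\omega)$.

The last two paragraphs, together with (a), give (b) and (c). ∎

### Proof of Theorem B, except (4)

The set $L=L(\omega)$ contains $\pi_B(0)$ and is invariant under adding $\pm\mathbf 1$. The integer-valued function $\rho$ is strictly increasing on $L$: if $x\le y$ and $x(e)<y(e)$, evaluate $\omega+y$ on an $x$-optimal base containing $e$. So intervals have no infinite chains.

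*Meets and joins.* Let $x,y\in L$ and $z=\min(x,y)$. The function $\omega+z$ is integer-valued on bases and bounded above, so it attains its maximum. Also $\pi_B(z)\le\min(\pi_B(x),\pi_B(y))\le z$ for every base $B$. Hence $z\in L$.

If $B$ is $x$-optimal and $k$ is a large integer, then
$$x=\pi_B(x)\le\pi_B(y+k\mathbf 1)\le y+k\mathbf 1.$$
So $x$ and $y$ have common upper bounds. These are closed under $\min$, so one of smallest $\rho$ is the least. Thus $L$ is a lattice and B(3) holds.

*Covers.* For $x\in L$ and $e\in E$, choose an $x$-optimal base $B\ni e$ and put
$$t_e(x)=\pi_B(x+\mathbf 1_e)\in L.$$
This vector is at least $\pi_B(x)=x$, and it equals $x+\mathbf 1_e$ on $B$. If $y\in L$ and $y\ge x+\mathbf 1_e$, then $y\ge\pi_B(y)\ge t_e(x)$. So $t_e(x)$ is the least element of $L$ above $x+\mathbf 1_e$. Since $B$ is optimal for both $x$ and $t_e(x)$, we have $\rho(t_e(x))=\rho(x)+1$.

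It follows that the covers of $x$ are exactly the elements $t_e(x)$, and that their join is $x+\mathbf 1$. This proves B(1) and B(2). Translation by $\mathbf 1$ is an automorphism, and it raises $\rho$ by $n$.

*Semimodularity.* If $x\wedge a\lessdot a$, then $a=t_e(x\wedge a)\le t_e(x)$ for some $e$. Hence $x<x\vee a\le t_e(x)$, so $x\vee a=t_e(x)$ covers $x$. ∎

**Lemma 2.** *$T(\omega)$ is the union of the convex hulls of the short chains of $L(\omega)$. Each of its points has exactly one expression as a convex combination of a short chain with positive coefficients. That is, $T(\omega)$ is a geometric realization of the complex of short chains.*

*Proof.* We use the identity $\int_0^1\lfloor\alpha+t\rfloor\,dt=\alpha$ componentwise.

Let $x\in T(\omega)$, and let $B$ be $x$-optimal. Each vector $\lfloor x+t\mathbf 1\rfloor$ is fixed by $\pi_B$, so it lies in $L(\omega)$. For $0\le t<1$ these vectors form a chain in $[\lfloor x\rfloor,\lfloor x\rfloor+\mathbf 1]$, which must be finite. Integration expresses $x$ as a convex combination of this short chain.

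Conversely, let $x=\sum_i\lambda_ix^i$ be a convex combination of a short chain, with all $\lambda_i>0$. Along the chain, each component is constant or jumps once by $1$. Therefore
$$\lfloor x+t\mathbf 1\rfloor=x^i\quad\text{for}\quad\lambda_0+\dots+\lambda_{i-1}\le t<\lambda_0+\dots+\lambda_i.\tag{4}$$
This proves uniqueness. By Lemma 1(b) it also gives, for every base $B$ and $0\le t<1$,
$$\lfloor\pi_B(x)+t\mathbf 1\rfloor=\pi_B(\lfloor x+t\mathbf 1\rfloor)\le\lfloor x+t\mathbf 1\rfloor.$$
Integrating gives $\pi_B(x)\le x$. The values of $\omega+x$ on bases are at most $\rho(x^0)+n$ and lie in finitely many cosets of $\mathbb Z$, so their maximum is attained. By Lemma 1(b), $x\in T(\omega)$. ∎

## 4. Ends are coordinates

In this section and the next, $L$ is any uniform semimodular lattice of uniform rank $n$. Call $h:L\to\mathbb Z$ a *coordinate* if

* $h(x\wedge y)=\min(h(x),h(y))$ for all $x,y$;
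* $h(x^+)=h(x)+1$ for all $x$;
* every $x$ has a cover $s_h(x)$ with $h(s_h(x))>h(x)$.

A coordinate is monotone. Since $s_h(x)\le x^+$, we have $h(s_h(x))=h(x)+1$. If $y\ge x$ and $h(y)>h(x)$, then $x<y\wedge s_h(x)\le s_h(x)$, so $y\ge s_h(x)$. Hence $s_h(x)$ is unique, and induction on $k\ge0$ gives
$$y\ge s_h^k(x)\iff y\ge x\ \text{ and }\ h(y)\ge h(x)+k.\tag{5}$$
Write $R_h(x)=(s_h^k(x))_{k\ge0}$.

**Lemma 3.**

* *(a) The rays are exactly the sequences $R_h(x)$.*
* *(b) $R_g(x)$ and $R_h(y)$ are parallel if and only if $g-h$ is constant.*
* *(c) Every cover $a_0\lessdot a_1$ extends to a ray.*

*Proof.* (a) Two steps of $s_h$ raise $h$ by $2$, while $x\mapsto x^+$ raises it by $1$. So $R_h(x)$ is a ray.

Conversely, let $(a_k)$ be a ray. For $y\ge a_0$ put
$$h(y)=\max\{k:a_k\le y\},$$
which is finite by the chain condition. Clearly $h$ takes meets to minima. Let $k=h(y)$. By semimodularity, $y\vee a_{k+1}$ covers $y$, and it has a larger value of $h$.

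Next, $a_{k+1}\le a_k^+\le y^+$. The element $a_{k+2}$ lies below $a_{k+1}^+$ but not below $a_k^+$. Since $a_k^+\lessdot a_{k+1}^+$, this gives
$$a_k^+\vee a_{k+2}=a_{k+1}^+.$$
So $a_{k+2}\le y^+$ would imply $a_{k+1}^+\le y^+$, that is, $a_{k+1}\le y$, which is false. Therefore $h(y^+)=h(y)+1$.

By (1), we can now extend $h$ to $L$ by setting $h(y)=h(y^{+j})-j$ for large $j$. The three properties carry over because $y\mapsto y^+$ is an automorphism. Since $h(a_k)=k$, the given ray is $R_h(a_0)$.

(b) Let $z\ge x$ and $\ell=g(z)-g(x)$. By (5), the elements $s_g^k(x)\vee z$ and $s_g^{\max(k-\ell,0)}(z)$ have the same upper bounds, so they are equal. Thus joining $R_g(x)$ with $z$ gives $R_g(z)$.

Consequently $R_g(x)$ and $R_h(y)$ are parallel exactly when $R_g(z)=R_h(z)$ for $z=x\vee y$. This holds if $g-h$ is constant. Conversely, if it holds, then $g-h$ is constant above $z$ by (5), and hence everywhere by (1).

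(c) If $a_k\lessdot a_{k+1}$, then $a_{k+1}^+\not\le a_k^+$. So some cover $a_{k+2}$ of $a_{k+1}$ is not below $a_k^+$. Repeat. ∎

Thus parallelism is an equivalence relation, and each end contains exactly one ray from each point. Fix $o\in L$, and let $E$ be the set of ends. Each $e\in E$ corresponds to a unique coordinate $h_e$ with $h_e(o)=0$, and $s_e=s_{h_e}$. By (c), the covers of $x$ are exactly the elements $s_e(x)$.

Put $x(e)=h_e(x)$. The resulting map $L\to\mathbb Z^E$ is an order embedding. Indeed, it is monotone. If $x\not\le y$, then some $s_e(x\wedge y)$ lies below $x$, so $x(e)>\min(x(e),y(e))$ and hence $x(e)>y(e)$.

We identify $L$ with its image and normalize $r(o)=0$. Now $o=0$, meets are minima, and $x^+=x+\mathbf 1$. By (5), *$s_e(x)$ is the least element of $L$ above $x+\mathbf 1_e$.*

The covers $(s_e(x))_{e\in E}$ define a loopless matroid $M_x$ of rank $n$ on $E$. Its bases are the bases at $x$.

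## 5. From a lattice to a valuated matroid

**Lemma 4.** *Let $B$ be a base at some point, and let $\Sigma=\{x\in L:B\text{ is a base at }x\}$.*

* *(a) If $x\in\Sigma$, $z\in L$, and $z\ge x$ on $B$, then $z\ge x$.*
* *(b) If $x\in\Sigma$ and $e\in B$, then $s_e(x)\in\Sigma$, and $s_e(x)=x+\mathbf 1_e$ on $B$.*
* *(c) Restriction $\Sigma\to\mathbb Z^B$ is bijective, and $\varphi(x)=r(x)-x(B)$ is constant on $\Sigma$.*
* *(d) $S(B)=\Sigma$, whichever point of $\Sigma$ is used to define $S(B)$.*

*Proof.* (a) By (1) there is a least integer $k\ge0$ with $z+k\mathbf 1\ge x$. If $k\ge1$, then $z+k\mathbf 1\ge s_e(x)$ for all $e\in B$. Hence $z+k\mathbf 1\ge x+\mathbf 1$, contradicting minimality.

(b) Let $y=s_e(x)$. For $f\in B-e$, independence gives $s_f(x)\not\le y$, so $y(f)=x(f)$. Each $s_f$ is monotone, so $u=\bigvee_{f\in B}s_f(y)$ satisfies $x^+\le u\le y^+$. Since $u(e)\ge x(e)+2$ and $x^+\lessdot y^+$, we get $u=y^+$.

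(c) Injectivity follows from (a). The moves $x\mapsto x\pm\mathbf 1$ and $x\mapsto s_e(x)$, for $e\in B$, stay in $\Sigma$ and preserve $\varphi$ there. Starting from one point, they reach every prescribed restriction to $B$. By injectivity, they reach all of $\Sigma$.

(d) For $z\in L$, let $z'\in\Sigma$ agree with $z$ on $B$. By (a), $z'\le z$. So $\varphi(z')\le\varphi(z)$, with equality only if $z'=z$. Thus $\Sigma$ is the set of minimizers of $\varphi$ on $L$. The function $\varphi$ is submodular, because $r$ is submodular and $(y\wedge z)+(y\vee z)\ge y+z$. Hence $\Sigma$ is a sublattice. By (b) and invariance under adding $\pm\mathbf 1$, it contains $S(B)$.

Conversely, let $S(B)$ be defined from $x\in\Sigma$, and let $y\in\Sigma$. After translating $y$, we may assume $y\ge x$. The element $\bigvee_{e\in B}s_e^{\,y(e)-x(e)}(x)$ of $S(B)$ is at most $y$ by (5), and at least $y$ by (a). ∎

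By (a), the point of $S(B)$ that agrees with $z$ on $B$ is the greatest element of $S(B)$ below $z$. So this point is $z_B$. Taking $z=0$ shows that the constant in (c) is $\omega(B)$, where $\omega=\omega^{L,o}$. Therefore, whenever $\omega(B)$ is finite and $z\in L$,
$$\omega(B)+z(B)=r(z_B)\le r(z),\quad\text{with equality exactly when }B\text{ is a base at }z.\tag{6}$$

### Proof of Theorem A

*The exchange axiom.* Let $\omega(B)$ and $\omega(B')$ be finite, and let $e\in B\setminus B'$. Choose an integer $C$ such that
$$\omega(B'-f+e)-\omega(B')\le C\quad\text{for all }f\in B'.$$
For $k\ge0$, let $y_k\in S(B)$ have value $0$ at $e$ and value $k$ on $B-e$. By Lemma 4(a), $y_0\le y_1\le\cdots$. A nondecreasing integer sequence either eventually exceeds $C$ or is eventually constant. So we can fix $k$ such that $y=y_k$ satisfies, for every $f\in B'$,
$$y(f)>C\quad\text{or}\quad y_{k+1}(f)=y(f).$$

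Let $z=y_{B'}$. Since $e$ is not a loop of $M_z$, there is $f\in B'$ such that $B'-f+e$ is a base at $z$. We have $z(f)=y(f)$ and $z(e)\le y(e)=0$. So (6) gives
$$\omega(B'-f+e)-\omega(B')=z(f)-z(e)\ge y(f).\tag{7}$$

In particular $y(f)\le C$, and hence $y_{k+1}(f)=y(f)$. Thus $y_{k+1}$ lies above $s_b(y)$ for every $b\in B-e$, but not above $s_f(y)$. So $B-e$ does not span $f$ in $M_y$. It follows that $f\notin B$ and that $B-e+f$ is a base at $y$. By (6),
$$\omega(B-e+f)-\omega(B)=-y(f).$$
Adding this to (7) proves (EXC).

*The tropical linear space.* By (6), the $z$-optimal bases for $z\in L$ are the bases of the loopless matroid $M_z$. So $\omega$ is loopless and $L\subseteq L(\omega)$.

Conversely, let $x\in L(\omega)$ and let $B$ be $x$-optimal. Take $y\in S(B)$ agreeing with $x$ on $B$. Lemma 1(c) gives $x=\pi_B(x)=\pi_B(y)=y$. Thus $L=L(\omega)$, which proves A(1). Lemma 2 now gives A(2).

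*Simplicity and completeness.* Let $e\ne f$ be ends. Their rays from $0$ agree up to some point $y=s_e^k(0)=s_f^k(0)$ with $s_e(y)\ne s_f(y)$. Then $y\ge0$ and $y(e)=y(f)=r(y)=k$. By (6), every base $B$ containing $e$ and $f$ satisfies
$$\omega(B)\le r(y)-y(B)\le-k.$$

To attain this bound, choose a base $B_0\ni e$ at $0$. By Lemma 4(b), it is also a base at $y$, and $y$ vanishes on $B_0-e$. Extend the independent set $\{e,f\}$ of $M_y$ to a base $B\subseteq B_0\cup\{f\}$ at $y$. Then $y(B)=2k$, so $\omega(B)=-k$. Hence $\omega$ is simple, and
$$D_0(e,f)=\exp(-k),\tag{8}$$
where $k$ is the number of initial steps shared by the two rays from $0$.

Along a Cauchy sequence of ends, each term of the rays from $0$ is therefore eventually constant. The eventual values form a ray, because the defining conditions involve only three consecutive terms at a time. By (8), the end of this ray is the limit of the sequence. ∎

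## 6. The completion: proof of Theorem B(4)

Let $(E,\omega)$ be as in Theorem B, and let $o\in L(\omega)$. Replace $\omega$ by the projectively equivalent function $B\mapsto\omega(B)+o(B)-\rho(o)$. This translates $L=L(\omega)$ by $-o$, so we may assume $o=0$, $\rho(0)=0$ and $r=\rho$.

Let $(\bar E,\bar\omega)$ be the complete valuated matroid that Theorem A assigns to $(L,0)$. By Section 3, for each $e\in E$ the function $x\mapsto x(e)$ is a coordinate vanishing at $0$. It defines an end $\bar e$ with $s_{\bar e}=t_e$. Write $\bar A=\{\bar e:e\in A\}$ for an $n$-set $A\subseteq E$.

*The values agree.* We claim that $A$ is $x$-optimal, for $x\in L$, if and only if $\bar A$ is a base at $x$. Put $u=\bigvee_{e\in A}t_e(x)\le x+\mathbf 1$. Since $M_x$ has rank $n$, the second condition is equivalent to $u=x+\mathbf 1$.

If $A$ is $x$-optimal, then $u\ge\pi_A(u)=\pi_A(x+\mathbf 1)=x+\mathbf 1$.

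If it is not, choose an $x$-optimal base $B$ with $|B\cap A|$ largest, and choose $b\in B\setminus A$. Put
$$v=\pi_B(x+\mathbf 1-\mathbf 1_b)\in L.$$
Then $v\ge x$ and $v(b)=x(b)$. For $e\in A$, the set $B-b+e$ is not an $x$-optimal base. So every term in the minimum defining $v(e)$ is at least $x(e)+1$. Hence $u\le v$, and $u\ne x+\mathbf 1$. This proves the claim.

Every base $A$ of $\omega$ is optimal for the point $\pi_A(0)\in L$. By the claim, $A$ is therefore a base of $\omega$ exactly when $\bar A$ is a base of $\bar\omega$. In that case, (6) at $x=\pi_A(0)$ gives
$$\bar\omega(\bar A)=\rho(x)-x(A)=\omega(A).$$

*Exactly the parallel elements are identified.* If distinct $e,f$ lie in a common base $A$, then $|\bar A|=n$, so $\bar e\ne\bar f$. Conversely, if $\bar e\ne\bar f$, they are independent in $M_x$ at a point $x$ where their rays separate. The image of $E$ spans $M_x$, so they extend to a base at $x$ within that image. Thus $e$ and $f$ lie in a common base of $\omega$.

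Hence $e\mapsto\bar e$ identifies any simplification of $\omega$ with the restriction of $\bar\omega$ to the image of $E$.

*The image is dense.* Let $(a_j)$ be a ray from $0$, and let $k\ge1$. Choose $e\in E$ with $a_k(e)>a_{k-1}(e)$. The ray condition gives
$$\min(a_{j+1},\,a_{j-1}+\mathbf 1)=a_j\qquad(j\ge1).$$
So $a_{j+1}(e)>a_j(e)$ implies $a_j(e)>a_{j-1}(e)$. By downward induction, $a_j=t_e(a_{j-1})$ for $1\le j\le k$. By (8), $\bar e$ is within distance $\exp(-k)$ of the end of $(a_j)$.

Therefore $(\bar E,\bar\omega)$ is a completion of $(E,\omega)$. ∎

**Remark.** For two ends in the image of $E$, the base $B_0$ in the proof of (8) can be chosen inside that image. So for simple $\omega$, the map $e\mapsto\bar e$ is an isometry. If $\omega$ is also complete, its image is closed and dense, hence all of $\bar E$. The construction then recovers $\omega$ itself, up to projective equivalence.
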